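\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\pr}[1]{\mathbb P\left(#1\right)}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\med}{\operatorname{med}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\title{A short proof of the sharp sub-Gaussian bound\\ for the permutation-invariant median of means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How well is the mean of a heavy-tailed distribution estimated by the median of the averages over all $m$-element subsets of an i.i.d.\ sample? Minsker proved that this estimator is sub-Gaussian with the optimal constant, up to a factor $1+o(1)$, when the distribution has more than $\frac{3+\sqrt5}{2}$ moments and a density whose Fourier transform decays polynomially. We give a short proof that needs only a finite variance and covers a wider range of confidence levels. It applies Hoeffding's blocking argument to groups of $rm$ observations instead of $m$. The central limit theorem then gives the constant $2r\arcsin(1/r)$, which equals $\pi$ for $r=1$ and tends to the optimal value $2$ as $r\to\infty$.

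\medskip
\noindent\textbf{MSC:} Primary 62G35; secondary 60E15.\\
\textbf{Keywords:} median of means, U-statistics, Bernstein's inequality, heavy tails.
\end{abstract}

\section{Introduction.}

Suppose that we observe i.i.d.\ random variables $X_1,\ldots,X_N$ with unknown mean $\mu$ and variance $\sigma^2\in(0,\infty)$. We would like an estimator $\wt\mu_N$ for which
\begin{equation}\label{eq:sg}
\pr{\sqrt N\,|\wt\mu_N-\mu|\ge\sigma\sqrt t}\le 2e^{-t/L}
\end{equation}
holds in a wide range of $t$, with $L$ as small as possible. Normal samples show that $L=2$ is the best one can aim for \citep{catoni2012}. The median of means (MOM) estimator \citep{nemirovski1983,jerrum1986,alon1996}, which is the median of the averages over disjoint blocks of size $m$, attains $L=\pi+o(1)$ \citep[Theorem 2.1]{minsker2024}. This paper concerns its permutation-invariant version \citep{minsker2019}, in which every subset of size $m$ serves as a block:
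\[
\wh\mu_N:=\med\left(\bar X_J:\ J\subseteq\{1,\ldots,N\},\ |J|=m\right),\qquad \bar X_J:=\frac1m\sum_{i\in J}X_i .
\]

\subsection{Overview of earlier work.}

Estimators with $L=2+o(1)$ were found by \citet{catoni2012} when the variance or a bound on the kurtosis is known, by \citet{devroye2016} under a fourth moment assumption, and by \citet{lee2022} for all distributions with finite variance as $t\to\infty$. The main result of \citet[Theorem 5.1]{minsker2024} is that $\wh\mu_N$ is such an estimator as well. It assumes that
\begin{enumerate}
\item[(i)] $X_1$ has a density;
\item[(ii)] the characteristic function of $X_1$ is $O(|z|^{-\delta})$ as $|z|\to\infty$, for some $\delta>0$;
\item[(iii)] $\E|X_1|^q<\infty$ for some $q\in\big(\frac{3+\sqrt5}{2},3\big]$.
\end{enumerate}
It concludes that $\wh\mu_N$ satisfies \eqref{eq:sg} with $L=2(1+o(1))$ as $m,N/m\to\infty$, uniformly over $t\in[l_{N,m},u_{N,m}]$, provided that
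\begin{equation}\label{eq:old-range}
l_{N,m}\gg\frac{N}{m^{q-1}},\qquad u_{N,m}\ll\frac{N}{\max\left(m^{q/(q-1)},\,m\log^2N\right)} .
\end{equation}

The problem reduces to a tail bound for a U-statistic whose order $m$ grows with $N$. The inequality of \citet{hoeffding1963}, applied to the kernel of this statistic, gives only $L=\pi+o(1)$. The inequalities of \citet{arcones1995} and \citet{maurer2019} have the right variance term but need $m$ to be small. For this reason \citet{minsker2024} proves a tail bound for every term of the Hoeffding decomposition, using symmetrization, hypercontractivity and Rosenthal's inequality. Applying these bounds takes a smooth truncation of the data, Fourier estimates for high derivatives of the density of a sum, and local limit theorems.

Two later papers also work through the Hoeffding decomposition. \citet{minsker2023} treats a modified estimator, whose blocks are unions of smaller fixed blocks, under $2+\varepsilon$ moments; that proof invokes Theorem 4.1 of \citet{minsker2024} for the degenerate terms. \citet{minskeryao2026} prove bounds for U-processes of growing order that are sub-Gaussian for $t\le cN/m^2$.

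\subsection{Summary of the contributions.}

We prove Minsker's theorem without decomposing the U-statistic. Lemma \ref{lem:bernstein} bounds its tail in terms of the variance of the same statistic computed from only $rm$ observations. Lemma \ref{lem:variance} finds the limit of this variance, for fixed $r$, from the bivariate central limit theorem. Letting $r\to\infty$ finishes the proof. Apart from textbook facts on weak convergence, the only result that we quote for this purpose is the Berry--Esseen theorem, which controls the bias.

The resulting statement, Theorem \ref{th:main}, is stronger than the original. Assumptions (i) and (ii) disappear, a finite variance replaces (iii), and the upper limit for $t$ becomes $o(N/m)$. This answers the first question in Section 6 of \citet{minsker2024}. We neither use nor recover the bounds for degenerate U-statistics in that paper.

The ingredients are classical. The passage from the median to a U-statistic and the treatment of the bias follow \citet{minsker2019,minsker2024}. Averaging over permutations is the device of \citet[Section 5]{hoeffding1963}, and computing a variance through the overlap of two subsets goes back to \citet{hoeffding1948}. It is also well known that a U-statistic is the average of its versions on subsamples of a given size; averages over disjoint subsamples were used by \citet{lin2010} to save computation. Our contribution is the observation that the intermediate size $rm$ makes Hoeffding's argument sharp. In contrast to the small blocks of \citet{minsker2023}, this second scale appears only in the proof, and the estimator is unchanged.

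\subsection{Notation.}

Let $[n]=\{1,\ldots,n\}$, and let $\A_n^{(m)}$ be the family of $m$-element subsets of $[n]$. For a measurable symmetric kernel $h:\R^m\to\R$ and $n\ge m$, put
\[
U_{n,m}:=\binom nm^{-1}\sum_{J\in\A_n^{(m)}}h(X_i,\ i\in J),\qquad \E h:=\E h(X_1,\ldots,X_m).
\]
A median of a finite list is a number $z$ such that at least half of the entries are $\ge z$ and at least half are $\le z$; any measurable choice is allowed. The standard normal distribution function is $\Phi$, and $I\{\cdot\}$ is an indicator. For positive sequences, $a\ll b$ and $b\gg a$ mean that $a/b\to0$. Unless stated otherwise, limits are taken along an arbitrary sequence of pairs $(N,m)$ with $m\to\infty$ and $N/m\to\infty$.

\section{A deviation inequality for U-statistics of arbitrary order.}

For $n=m$, the following lemma is Hoeffding's form of Bernstein's inequality. We will use it with larger $n$.

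\begin{lemma}\label{lem:bernstein}
Let $h$ take values in $[0,1]$, and let $m\le n\le N$. Then for every $s>0$,
\[
\pr{U_{N,m}-\E h\ge s}\le\exp\left(-\frac{\lfloor N/n\rfloor\,s^2}{2\var(U_{n,m})+2s/3}\right).
\]
\end{lemma}

\begin{proof}
Put $k=\lfloor N/n\rfloor$, $\xi=U_{n,m}-\E h$ and $v=\E\xi^2$. Given a permutation $\tau$ of $[N]$, cut $X_{\tau(1)},\ldots,X_{\tau(kn)}$ into $k$ consecutive groups of size $n$. Compute the U-statistic with kernel $h$ in each group, and let $W_\tau$ be the average of the results. Thus $W_\tau$ is an average of $k$ independent copies of $U_{n,m}$. It is also a convex combination of the variables $h(X_i,\ i\in J)$, $J\in\A_N^{(m)}$. After averaging over $\tau$ all sets $J$ have the same weight by symmetry, so
\[
U_{N,m}=\frac1{N!}\sum_\tau W_\tau .
\]
If $v=0$, this shows that $U_{N,m}=\E h$ almost surely, so assume that $v>0$. We have $\E\xi=0$, $|\xi|\le1$, and $j!\ge2\cdot3^{j-2}$ for $j\ge2$. Hence Jensen's inequality gives, for $0<\lambda<3$,
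\begin{equation}\label{eq:mgf}
\E e^{\lambda k(U_{N,m}-\E h)}\le\big(\E e^{\lambda\xi}\big)^k
\le\Big(1+v\sum_{j\ge2}\frac{\lambda^j}{j!}\Big)^k
\le\exp\left(\frac{kv\lambda^2}{2(1-\lambda/3)}\right).
\end{equation}
For $\lambda=s/(v+s/3)$ the right-hand side equals $e^{k\lambda s/2}$. By Markov's inequality, the probability in question is at most $e^{-k\lambda s/2}$, which is the claimed bound.
\end{proof}

\section{Limiting variance for a sample of size $rm$.}

In this section $\mu=0$ and $\sigma=1$. Write $S_J:=m^{-1/2}\sum_{i\in J}X_i$ and, for $x\in\R$, consider the kernel
\begin{equation}\label{eq:kernel}
h(X_i,\ i\in J)=I\{S_J\ge x\}.
\end{equation}

\begin{lemma}\label{lem:variance}
Fix an integer $r\ge1$. For the kernel \eqref{eq:kernel},
\[
\var(U_{rm,m})\to\frac{\arcsin(1/r)}{2\pi}\qquad\text{as } m\to\infty\text{ and }x\to0 .
\]
\end{lemma}

\begin{proof}
Draw $J$ and $K$ uniformly from $\A_{rm}^{(m)}$, independently of each other and of the data. Then
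\[
\var(U_{rm,m})=\pr{S_J\ge x,\ S_K\ge x}-\pr{S_J\ge x}^2 .
\]
The overlap $T=|J\cap K|$ is hypergeometric, with mean $m/r$ and variance at most $m$, so $T/m\to1/r$ in probability. The characteristic function of $X_1$ satisfies $\varphi(z)=\exp(-z^2/2+o(z^2))$ as $z\to0$. Therefore, for fixed $a,b\in\R$,
\begin{align*}
\E\left[e^{i(aS_J+bS_K)}\,\middle|\,J,K\right]
&=\varphi\Big(\frac{a+b}{\sqrt m}\Big)^{T}\varphi\Big(\frac a{\sqrt m}\Big)^{m-T}\varphi\Big(\frac b{\sqrt m}\Big)^{m-T}\\
&=\exp\left(-\frac{a^2+b^2}2-ab\,\frac Tm+o(1)\right),
\end{align*}
uniformly in $0\le T\le m$. By bounded convergence and L\'evy's continuity theorem, $(S_J,S_K)$ converges in distribution to a centered Gaussian vector $(Z_1,Z_2)$ with unit variances and correlation $1/r$. So does $(S_J-x,S_K-x)$, whence
\[
\var(U_{rm,m})\to\pr{Z_1\ge0,\ Z_2\ge0}-\frac14 .
\]
It remains to recall the formula of \citet{sheppard1899}. Realize $Z_1,Z_2$ as the projections of a standard Gaussian vector in $\R^2$ onto two unit vectors at angle $\arccos(1/r)$. Both projections are nonnegative on a wedge of angle $\pi-\arccos(1/r)=\pi/2+\arcsin(1/r)$. By rotation invariance, this wedge has probability $\frac14+\frac{\arcsin(1/r)}{2\pi}$.
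\end{proof}

\section{Consequences for the median of means estimator.}

The lower end of the range of $t$ is expressed through the function
\[
g(m):=\E\left[Y^2\min\left(\frac{|Y|}{\sqrt m},1\right)\right],\qquad Y:=\frac{X_1-\mu}{\sigma},
\]
which tends to $0$ by dominated convergence. It appears in the following version of the Berry--Esseen theorem, due to \citet{feller1968}.

\begin{fact}\label{fact:feller}
There is an absolute constant $C$ such that for all $m\ge1$ and $x\in\R$,
\[
\left|\pr{\frac1{\sigma\sqrt m}\sum_{i=1}^m(X_i-\mu)<x}-\Phi(x)\right|\le Cg(m).
\]
\end{fact}

\begin{theorem}\label{th:main}
Let $X_1,\ldots,X_N$ be i.i.d.\ with mean $\mu$ and variance $\sigma^2\in(0,\infty)$. Suppose that $l_{N,m}\gg\frac Nm\,g^2(m)$ and $u_{N,m}\ll\frac Nm$. Then
\begin{equation}\label{eq:main}
\pr{\sqrt N\,|\wh\mu_N-\mu|\ge\sigma\sqrt t}\le2\exp\left(-\frac t{2(1+o(1))}\right),
\end{equation}
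where $o(1)\to0$ as $m,N/m\to\infty$, uniformly over $t\in[l_{N,m},u_{N,m}]$.
\end{theorem}

\begin{proof}
After a shift and a rescaling, $\mu=0$ and $\sigma=1$. Take any sequence $t=t_{N,m}\in[l_{N,m},u_{N,m}]$ and put $x=\sqrt{tm/N}$, so that $g(m)\ll x\ll1$. Let $h$ be the kernel \eqref{eq:kernel}. If $\sqrt N\,\wh\mu_N\ge\sqrt t$, then $S_J\ge x$ for at least half of the sets $J\in\A_N^{(m)}$. Hence
\[
p(t):=\pr{\sqrt N\,\wh\mu_N\ge\sqrt t}\le\pr{U_{N,m}-\E h\ge s},\qquad s:=\frac12-\E h .
\]
By Fact \ref{fact:feller},
\[
s=\Phi(x)-\frac12+O(g(m))=\frac{x}{\sqrt{2\pi}}\,(1+o(1)).
\]
In particular, $s$ is eventually positive and tends to $0$. Fix an integer $r\ge1$, and note that $\lfloor N/(rm)\rfloor\,s^2/t\to1/(2\pi r)$. Lemma \ref{lem:bernstein} with $n=rm$, followed by Lemma \ref{lem:variance}, gives
\[
-\frac{\log p(t)}t\ \ge\ \frac{\lfloor N/(rm)\rfloor\,s^2/t}{2\var(U_{rm,m})+2s/3}\ \longrightarrow\ \frac1{2r\arcsin(1/r)} .
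\]
The left-hand side does not involve $r$, and $r\arcsin(1/r)\to1$ as $r\to\infty$. Its lower limit is therefore at least $1/2$. Since the sequence $t_{N,m}$ was arbitrary,
\[
\liminf_{m,\,N/m\to\infty}\ \inf_{t\in[l_{N,m},u_{N,m}]}\left(-\frac{\log p(t)}t\right)\ge\frac12 .
\]
This is the required uniform bound for the upper tail. The same argument applied to $-X_1,\ldots,-X_N$ bounds the lower tail, and adding the two bounds gives \eqref{eq:main}.
\end{proof}

\begin{corollary}\label{cor:minsker}
If $\E|X_1|^q<\infty$ for some $q\in(2,3]$, then \eqref{eq:main} holds uniformly over $t\in[l_{N,m},u_{N,m}]$ whenever $l_{N,m}\gg N/m^{q-1}$ and $u_{N,m}\ll N/m$. In particular, Theorem 5.1 of \citet{minsker2024} holds.
\end{corollary}

\begin{proof}
Since $\min(z,1)\le z^{q-2}$ for $z\ge0$, we have $g(m)\le m^{-(q-2)/2}\,\E|Y|^q$. Thus $\frac Nm g^2(m)=O(N/m^{q-1})$, and Theorem \ref{th:main} applies. The second condition in \eqref{eq:old-range} implies that $u_{N,m}\ll N/m$.
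\end{proof}

\begin{remark}\label{rem:extras}
The argument has three by-products. They are not needed above and are verified in Section \ref{sec:remaining}.
\begin{enumerate}
\item[(a)] Theorem \ref{th:main} remains true if the distribution of $X_1$, and with it $g$, changes with $(N,m)$. Consequently, Corollary \ref{cor:minsker} is uniform over all distributions with a given bound on $\E|Y|^q$.
\item[(b)] Theorem \ref{th:main} also holds for $\med(\bar X_{J_1},\ldots,\bar X_{J_M})$, where $J_1,\ldots,J_M$ are drawn uniformly from $\A_N^{(m)}$, independently of each other and of the data, and $M\gg N/m$. This is the median of randomized means of \citet{laforgue2019}. Whether it retains the sharp bound is the third question in Section 6 of \citet{minsker2024}.
\item[(c)] For any kernels $h:\R^m\to[0,1]$, with $\zeta:=m\var\left(\E[h(X_1,\ldots,X_m)\mid X_1]\right)$,
\[
\pr{|U_{N,m}-\E h|\ge\sqrt{tm/N}}\le2\exp\left(-\frac t{2\zeta+o(1)}\right)
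\]
uniformly over $0<t\le u_{N,m}\ll N/m$. This gives the conclusion of Corollary 4.1 in \citet{minsker2024} without its smoothness and moment assumptions.
\end{enumerate}
\end{remark}

\section{Open questions.}

We mention two problems that our argument does not settle.
\begin{enumerate}
\item[(i)] Like the original theorem, Theorem \ref{th:main} gives no rate for the $o(1)$ term. What is its exact order in terms of $g(m)$, $m/N$ and $t$?
\item[(ii)] The multivariate problem raised by \citet{minsker2024} and \citet{minskeryao2026} asks for an estimator of the mean of a heavy-tailed random vector that matches the Gaussian deviation bound up to a factor $1+o(1)$. The Jensen step in Lemma \ref{lem:bernstein} applies equally to suprema over classes of kernels. Can it be combined with a replacement for Lemma \ref{lem:variance} that is valid in growing dimension?
\end{enumerate}

\section{Proofs of the remaining claims.}\label{sec:remaining}

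\subsection{Proof of Remark \ref{rem:extras}(a).}

The constant in Fact \ref{fact:feller} is absolute, so the only step that uses a fixed distribution is the expansion of $\varphi$ in Lemma \ref{lem:variance}. The bound $|e^{iz}-1-iz+z^2/2|\le\min(z^2,|z|^3)$ for real $z$ gives
\[
\left|\varphi\Big(\frac a{\sqrt m}\Big)-1+\frac{a^2}{2m}\right|\le(a^2+|a|^3)\,\frac{g(m)}m .
\]
In the proof of Theorem \ref{th:main} we have $g(m)\ll x\ll1$. Hence $\varphi(a/\sqrt m)=\exp\left(-a^2/(2m)+o(1/m)\right)$ for each fixed $a$, which is all that was used.\qed

\subsection{Proof of Remark \ref{rem:extras}(b).}

Let $h$ be the kernel \eqref{eq:kernel} and $\wt U=\frac1M\sum_{j=1}^M I\{S_{J_j}\ge x\}$. Given the data, $\wt U$ is an average of $M$ independent Bernoulli variables with mean $U_{N,m}$. Any Bernoulli variable $B$ satisfies $\E e^{\theta(B-\E B)}\le e^{\theta^2/8}$ \citep{hoeffding1963}, so
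\[
\E\left[e^{\lambda k(\wt U-U_{N,m})}\,\middle|\,X_1,\ldots,X_N\right]\le\exp\left(\frac{\lambda^2k^2}{8M}\right).
\]
Thus the final bound in \eqref{eq:mgf}, and with it Lemma \ref{lem:bernstein}, holds for $\wt U$ with $v+k/(4M)$ in place of $v$. Since $k\le N/m\ll M$, the added term tends to $0$, and the proof of Theorem \ref{th:main} is otherwise unchanged.\qed

\subsection{Proof of Remark \ref{rem:extras}(c).}

By the variance formula of \citet{hoeffding1948}, there are $\delta_1,\ldots,\delta_m\ge0$ with $\delta_1=\zeta/m$ such that $\var(U_{n,m})=\sum_{j=1}^m\binom mj^2\binom nj^{-1}\delta_j$ for all $n\ge m$. The case $n=m$ shows that $\zeta\le\sum_j\binom mj\delta_j\le\frac14$. As $\binom mj\big/\binom{rm}j\le r^{-j}$, we get $\var(U_{rm,m})\le\zeta/r+1/(4r^2)$. For every integer $1\le r\le N/m$, Lemma \ref{lem:bernstein} applied to $h$ and $1-h$ now yields
\[
\pr{|U_{N,m}-\E h|\ge\sqrt{tm/N}}\le2\exp\left(-\frac{(1-rm/N)\,t}{2\zeta+\frac1{2r}+\frac{2r}3\sqrt{tm/N}}\right).
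\]
It remains to let $r\to\infty$ so slowly that $rm/N\to0$ and $r\sqrt{u_{N,m}\,m/N}\to0$.\qed

\begin{thebibliography}{99}

\bibitem[Alon et~al.(1996)]{alon1996}
Alon, N., Matias, Y., and Szegedy, M. (1996). The space complexity of approximating the frequency moments. In \emph{Proceedings of the 28th ACM Symposium on Theory of Computing}, 20--29.

\bibitem[Arcones(1995)]{arcones1995}
Arcones, M.~A. (1995). A Bernstein-type inequality for U-statistics and U-processes. \emph{Statist. Probab. Lett.}, 22:239--247.

\bibitem[Catoni(2012)]{catoni2012}
Catoni, O. (2012). Challenging the empirical mean and empirical variance: a deviation study. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 48:1148--1185.

\bibitem[Devroye et~al.(2016)]{devroye2016}
Devroye, L., Lerasle, M., Lugosi, G., and Oliveira, R.~I. (2016). Sub-Gaussian mean estimators. \emph{Ann. Statist.}, 44:2695--2725.

\bibitem[Feller(1968)]{feller1968}
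Feller, W. (1968). On the Berry--Esseen theorem. \emph{Z. Wahrsch. Verw. Gebiete}, 10:261--268.

\bibitem[Hoeffding(1948)]{hoeffding1948}
Hoeffding, W. (1948). A class of statistics with asymptotically normal distribution. \emph{Ann. Math. Statist.}, 19:293--325.

\bibitem[Hoeffding(1963)]{hoeffding1963}
Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.}, 58:13--30.

\bibitem[Jerrum et~al.(1986)]{jerrum1986}
Jerrum, M.~R., Valiant, L.~G., and Vazirani, V.~V. (1986). Random generation of combinatorial structures from a uniform distribution. \emph{Theoret. Comput. Sci.}, 43:169--188.

\bibitem[Laforgue et~al.(2019)]{laforgue2019}
Laforgue, P., Cl\'emen\c{c}on, S., and Bertail, P. (2019). On medians of (randomized) pairwise means. In \emph{Proceedings of the 36th International Conference on Machine Learning}. arXiv:2211.00603.

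\bibitem[Lee and Valiant(2022)]{lee2022}
Lee, J.~C.~H. and Valiant, P. (2022). Optimal sub-Gaussian mean estimation in $\R$. In \emph{Proceedings of the 62nd IEEE Symposium on Foundations of Computer Science}, 672--683.

\bibitem[Lin and Xi(2010)]{lin2010}
Lin, N. and Xi, R. (2010). Fast surrogates of U-statistics. \emph{Comput. Statist. Data Anal.}, 54:16--24.

\bibitem[Maurer(2019)]{maurer2019}
Maurer, A. (2019). A Bernstein-type inequality for functions of bounded interaction. \emph{Bernoulli}, 25:1451--1471.

\bibitem[Minsker(2019)]{minsker2019}
Minsker, S. (2019). Distributed statistical estimation and rates of convergence in normal approximation. \emph{Electron. J. Stat.}, 13:5213--5252.

\bibitem[Minsker(2023)]{minsker2023}
Minsker, S. (2023). Efficient median of means estimator. In \emph{Proceedings of the 36th Conference on Learning Theory}, PMLR 195:5925--5933.

\bibitem[Minsker(2024)]{minsker2024}
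Minsker, S. (2024). U-statistics of growing order and sub-Gaussian mean estimators with sharp constants. \emph{Math. Stat. Learn.}, 7:1--39. First posted in 2022 as arXiv:2202.11842, whose numbering we follow.

\bibitem[Minsker and Yao(2026)]{minskeryao2026}
Minsker, S. and Yao, S. (2026). Deviation inequalities for U-processes of growing order, with applications to half-space depth. arXiv:2608.12056.

\bibitem[Nemirovski and Yudin(1983)]{nemirovski1983}
Nemirovski, A. and Yudin, D. (1983). \emph{Problem Complexity and Method Efficiency in Optimization}. Wiley.

\bibitem[Sheppard(1899)]{sheppard1899}
Sheppard, W.~F. (1899). On the application of the theory of error to cases of normal distribution and normal correlation. \emph{Philos. Trans. Roy. Soc. London Ser. A}, 192:101--167.

\end{thebibliography}

\end{document}
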